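\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Br}{\operatorname{Br}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Kl}{\operatorname{Kl}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PSL}{\operatorname{PSL}}
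\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tor}{{\operatorname{tor}}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}

\title{Elliptic surfaces over finite fields with prescribed Brauer group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a finite abelian group whose order is not divisible by $6$. We show
that $M\times M$ is the Tate-Shafarevich group of an elliptic curve over a field
$\F_q(t)$, hence the Brauer group of an elliptic surface over $\F_q$. For these
groups this is a converse to the theorem of Cassels. It prescribes the whole
group, at all primes at once. For the proof we determine the Brauer groups and
the N\'eron-Severi discriminants in families of surfaces of arbitrarily large
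geometric genus, and we find their distribution as $q$ grows.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a non-isotrivial elliptic curve over $\F_q(t)$, and let $X\to\PP^1$ be
its minimal regular model. The Brauer group $\Br(X)$ is isomorphic to the
Tate-Shafarevich group $\Sha(E)$. Assume that it is finite, and write
$P_2(X,T)=\prod_i(1-\alpha_iT)$. Then the formula of Artin-Tate \cite{tate} and
Milne \cite{milne} reads
\begin{equation}\label{AT}
|\Br(X)|\cdot|\det\NS(X)|=q^{p_g(X)}\prod_{\alpha_i\neq q}
\Big(1-\frac{\alpha_i}{q}\Big).
\end{equation}
Moreover, the pairing of Cassels \cite{cassels4} and Tate is perfect and
alternating, so that $\Sha(E)\cong M\times M$ for some finite abelian group $M$.

Geisser \cite{geisser} estimated the terms of the Artin-Tate formula for arbitrary
surfaces, and studied how large the Brauer group of an abelian surface can be. As
he points out, the Brauer group has been determined for few surfaces. One
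difficulty is that the zeta function only gives the product on the left of
\eqref{AT}, and not its two factors. In this paper we separate the factors for
surfaces of arbitrarily large geometric genus. We use this to address the question
of which groups occur at all.

The heuristics of Delaunay \cite{delaunay}, see also \cite{bklpr}, predict that
every group $M\times M$ is the Tate-Shafarevich group of an elliptic curve.
Starting with Cassels \cite{cassels6}, many authors have constructed large
subgroups. Recently Biswas and Creutz \cite{bc} showed that, over a global
function field of odd characteristic $p$, every finite abelian group of order
prime to $p$ is \emph{contained} in the Tate-Shafarevich group of an elliptic
curve. Feng, Landesman and Rains \cite{flr} found the distribution of $n$-Selmer
groups for large $q$; here $n$ is fixed, so the primes not dividing $n$ are not
controlled. The whole group is known in some special families, for example for
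certain constant curves \cite{milne68,cv}, and for Legendre curves where it is a
$p$-group \cite{ulmer3}. In Section 5 we prove:

\begin{theorem}[\ref{main}]
Let $p\in\{2,3\}$, and let $M$ be a finite abelian group of order prime to $p$.
For every sufficiently large even power $q$ of $p$ there is a non-isotrivial
elliptic curve $A$ over $\F_q(t)$ with
$$\Sha(A)\cong M\times M.$$
Its minimal regular model $X$ has $\Br(X)\cong M\times M$, and
$\Br(X)\to\Br(\bar X)$ is injective.
\end{theorem}

\begin{corollary}[\ref{maincor}]
A finite abelian group of order not divisible by $6$ is the Tate-Shafarevich
group of an elliptic curve over a global field if and only if it carries a
perfect alternating pairing.
\end{corollary}

This covers all groups of odd order and all groups of prime power order. We do
not settle the case of order divisible by $6$, and the lower bound for $q$
depends on $M$.

\smallskip

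The curves are explicit. For $a\in\F_q^\times$ consider the elliptic curve
$$C_a:\ y^2+xy=x^3+a\quad(p=2),\qquad C_a:\ y^2=x^3+x^2-a\quad(p=3)$$
over $\F_q$. Let $\pi_a$ be its Frobenius and $f(a)=[\End(C_a):\Z[\pi_a]]$. For
$w\in\F_q$ we set
\begin{equation}\label{abm}
b(w)=\begin{cases}w& p=2,\\ w^3-w& p=3,\end{cases}\qquad
a(w)=b(w)^{p-1},\qquad m(w)=\frac{f(a(w))}{p-1}.
\end{equation}
Here $m(w)$ is defined if $b(w)\neq0$, and we will see that it is an integer. Fix
$k\geq1$, let $\Lambda\subset\F_p^k$ consist of one non-zero vector on each line,
and put $g=|\Lambda|=(p^k-1)/(p-1)$. Let $U\subset\A^k$ be the open set of those
$w$ with $b(\lambda\cdot w)\neq0$ for all $\lambda\in\Lambda$. To $w\in U(\F_q)$
we attach a polynomial $R\in\F_q[t]$ of degree $p^k$, and the curve
$$A_w:\ \begin{cases} y^2+Rxy+R^2y=x^3+Rx^2 & p=2,\\
y^2=x(x+R)(x+R^2)& p=3,\end{cases}$$
with minimal regular model $X_w$. In Sections 2 and 3 we show:

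\begin{theorem}[\ref{structure}]
The curve $A_w$ has rank $g$, the surface $X_w$ has geometric genus $g$, and
$$\Br(X_w)\cong\bigoplus_{\lambda\in\Lambda}\big(\Z/m(\lambda\cdot w)\big)^2,
\qquad
|\det\NS(X_w)|=\prod_{\lambda\in\Lambda}(p-1)^2\,
|\disc\End(C_{a(\lambda\cdot w)})|.$$
\end{theorem}

There are only $k$ parameters, and $g$ is exponential in $k$. Nevertheless, we
prove in Section 4 that the $g$ integers $m(\lambda\cdot w)$ become independent.

\begin{theorem}[\ref{density}]
Let $m_\lambda$, $\lambda\in\Lambda$, be positive integers prime to $p$. As $q$
tends to infinity through even powers of $p$, the proportion of $w\in U(\F_q)$
with $m(\lambda\cdot w)=m_\lambda$ for all $\lambda$ tends to
$\prod_\lambda\delta(m_\lambda)$, where $\delta(m)>0$ is an explicit Euler
product.
\end{theorem}

The main problem is to exclude the large primes. A group with many generators
requires a surface of large geometric genus, and then the right hand side of
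\eqref{AT} can have prime factors far beyond the range of the Chebotarev theorem.
In our families the Brauer group splits into $g$ pieces which come from K3
surfaces. Each piece has a section of infinite order, whose height absorbs most of
the $L$-value. What remains in the Brauer group has no prime factor larger than
$2q^{1/4}$, and these primes can be handled with the Weil bound for modular curves.

The surfaces are variants of the Artin-Schreier surfaces of Pries and Ulmer
\cite{pu}, and we take the domination by a product of curves from them. In odd
characteristic, Griffon \cite{griffon} expressed the $L$-function of closely
related curves through Kloosterman sums, and estimated the product of $|\Sha|$ and
the regulator. The index $f(a)$ is known to govern the Tate-Shafarevich group of
an elliptic curve over its own function field \cite{milne68,cd}. Our division into
small and large primes follows work on that group and on the cyclicity problem
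\cite{cd,vladut}.

\medskip

\noindent{\bf Notation:} From now on $p\in\{2,3\}$, $q$ is a power of $p$, and
$\ell$ is a prime different from $p$. We write $B\{\ell\}$ for the $\ell$-primary
part of an abelian group $B$, and $\bar X$ for the base extension of $X$ to
$\bar\F_q$.

We use the following facts on a non-isotrivial $E/\F_q(t)$ with minimal regular
model $X$; see \cite[Lectures 1--3]{ulmer} and \cite{tate,milne,kt}. The minimal
discriminant has degree $12(p_g(X)+1)$. The group $\NS(\bar X)$ is torsion free.
Its quotient by the \emph{trivial lattice}, which is spanned by the zero section
and the fiber components, is $E(\bar\F_q(t))$. If Frobenius acts trivially on the
trivial lattice and this lattice has rank $n$, then $P_2(X,T)=(1-qT)^nL(E,T)$. The
group $\Br(X)\cong\Sha(E)$ is finite if $\Sha(E)\{\ell\}$ is finite for one
$\ell$, or if $X$ is dominated by a product of curves. In this case \eqref{AT}
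holds, the rank of $E$ is the order of $L(E,T)$ at $T=q^{-1}$, and the leading
coefficient with respect to $1-qT$ is
\begin{equation}\label{BSD}
L^*(E)=\frac{|\Sha(E)|\cdot\Reg(E)\cdot\prod_vc_v(E)}
{q^{p_g(X)}\,|E(\F_q(t))_\tor|^2},
\end{equation}
where the $c_v$ are the Tamagawa numbers.

\section{A family of K3 surfaces}

\subsection{The curves $C_a$}
The curve $C_a$ has discriminant $a$ and $j$-invariant $1/a$, so it is ordinary.
Its trace $t_a=\pi_a+\bar\pi_a$ is thus prime to $p$, and
\begin{equation}\label{index}
4q-t_a^2=f(a)^2\,|\disc\End(C_a)|
\end{equation}
shows that $f(a)$ is prime to $p$. An integer $n$ prime to $p$ divides $f(a)$ if
and only if $\pi_a\in\Z+n\End(C_a)$, that is, if and only if $\pi_a$ acts on
$C_a[n]$ as a scalar. Let $\psi(x)=\exp(2\pi i\tr_{\F_q/\F_p}(x)/p)$. By Katz and
Livn\'e \cite{kl} (see also \cite{lw} for $p=2$) we have
\begin{equation}\label{kloost}
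t_a^2=\Kl(a)^2,\qquad\text{where}\quad
\Kl(a)=\sum_{r\in\F_q^\times}\psi(r+a/r).
\end{equation}

Let $C$ be the family of the $C_a$ over $\G_m$, and let $N$ be prime to $p$. By
Igusa's theorem \cite{igusa}, \cite[Ch.~10]{km}, the geometric monodromy group of
$C[N]$ maps onto $\SL_2(\Z/N)/\pm1$. The corresponding covering of the $j$-line is
the modular curve of level $N$, which has the same genus as in characteristic zero.

\begin{lemma}\label{igusa}
The geometric monodromy group of $C[N]$ is $\SL_2(\Z/N)$. It is generated by the
conjugates of the inertia group at $a=0$.
\end{lemma}

\begin{proof}
Together with $-1$ the group generates $\SL_2(\Z/N)$, so it is a normal subgroup.
At $a=0$ the reduction is of type $I_1$, so the inertia group is generated by
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ in a suitable basis.
The conjugates of this matrix generate $\SL_2(\Z/N)$.
\end{proof}

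\subsection{The surfaces $Y_a$}
Let $K_0=\F_q(s)$ and $v=1/s$. From now on $E$ denotes the curve
\begin{equation}\label{E}
E:\ y^2+xy+vy=x^3+vx^2
\end{equation}
over $K_0$. It has discriminant $v^4(1-16v)$, and the point $(0,0)$ has order $4$.
Another equation is $y^2+sxy+s^2y=x^3+sx^2$, with discriminant $s^7(s-16)$. If
$p=3$, then $E$ is isomorphic to $y^2=x(x^2+(1+v)x+v^2)$, and the usual formula
for a $2$-isogeny shows that $E$ is $2$-isogenous to
$$E':\ y^2=x(x+1)(x+v),\qquad\text{or equivalently}\qquad y^2=x(x+s)(x+s^2).$$
Tate's algorithm gives the following reduction types and Tamagawa numbers at a
place of an extension of $K_0$:
\begin{equation}\label{table}
\begin{array}{l|c|c|c|c}
\text{place}&E&c(E)&E'\ (p=3)&c(E')\\
\hline
\text{simple zero of }s&I_1^*&4&I_2^*&4\\
\text{double zero of }s\ (p=3)&I_2&2&I_4&4\\
\text{simple zero of }s-1\ (p=3)&I_1&1&I_2&2\\
\text{pole of }s\text{ of order }n&I_{4n}&4n&I_{2n}&2n
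\end{array}
\end{equation}
For $E'$ in the second row we assume that $s$ is a square in the completion. The
fiber $I_1^*$ contributes $8$ to the minimal discriminant if $p=2$, and $7$ if
$p=3$. In each case all components of the fiber are defined over the residue field.

Put $\varphi(t)=t(t-1)^{p-1}$. For $a\in\F_q^\times$ let $K_a=\F_q(t)$ be the
extension of $K_0$ given by
$$\varphi(t)=as,$$
and let $Y_a$ be the minimal regular model of $E/K_a$. Its reducible fibers lie
over $t=0,1,\infty$. They have types $I_1^*,I_1^*,I_8$ if $p=2$. If $p=3$ they have
types $I_1^*,I_2,I_{12}$, and there are three further geometric fibers of type
$I_1$. The discriminant has degree $24$, so $Y_a$ is a K3 surface. The trivial
lattice has rank $19$, and Frobenius acts trivially on it. Its determinant has
absolute value $128$ if $p=2$, and $96$ if $p=3$.

\begin{proposition}\label{Lfunction}
The group $\Br(Y_a)$ is finite, and
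$$L(E/K_a,T)=(1-qT)(1-\pi_a^2T)(1-\bar\pi_a^2T).$$
\end{proposition}

\begin{proof}
Let $\sigma(\xi,\eta)=(1+\xi)^2(1+\eta)^2/\xi\eta$. For $s\neq0$ the substitution
$$x=\frac{-\xi}{(1+\xi)^2(1+\eta)},\qquad y=\frac{\xi}{(1+\xi)^3(1+\eta)^2}$$
identifies the curve $\sigma(\xi,\eta)=s$ in $\G_m^2$ with the complement of the
four multiples of $(0,0)$ in the cubic \eqref{E}. The inverse is given by
$\xi/(1+\xi)=x^2/y$ and $(1+\xi)(1+\eta)=-x/y$. Thus $Y_a$ is birational to the
surface $\varphi(t)=a\sigma(\xi,\eta)$. Now set
\begin{equation}\label{subst}
\xi=\frac{r'}{r},\qquad \eta=\frac{a}{rr'},\qquad
u=r(1+\xi)(1+\eta)=r+\frac ar+r'+\frac a{r'}.
\end{equation}
Then $r^2\xi\eta=a$, and so $u^2=a\sigma(\xi,\eta)$. In both characteristics we
have $\varphi(z^2)=(z^p-z)^2$. Hence if $Z$ is the curve $z^p-z=r+a/r$, then
\eqref{subst} and $t=(z+z')^2$ define a dominant rational map from $Z\times Z$ to
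$Y_a$. This proves the finiteness.

Next we claim that for $c\in\F_q$,
\begin{equation}\label{roots}
|\{t\in\F_q\mid\varphi(t)=c\}|=1+\sum_{u\in\F_q,\ u^2=c}\psi(u).
\end{equation}
For $p=2$ this holds because $\psi(c)=\psi(\sqrt c)$. Let $p=3$. The case $c=0$ is
clear. For $c\neq0$ fix $u$ with $u^2=c$ in $\bar\F_q$. The solutions $t$
correspond by $t=z^2$ to the elements $z\in\F_q\cdot u$ with $z^3-z=u$. If
$u\in\F_q$ there are $1+\psi(u)+\psi(-u)$ of them. Otherwise $z\mapsto z^3-z$ is an
injective, hence bijective, endomorphism of $\F_q\cdot u$, and there is exactly one.

Let $n(s)$ be the number of solutions of $\sigma(\xi,\eta)=s$ in
$(\F_q^\times)^2$. In what follows, the implied constants are absolute. By
\eqref{roots},
$$\sum_{t\in\F_q}n(\varphi(t)/a)=(q-1)^2+\sum_{u^2=a\sigma(\xi,\eta)}\psi(u).$$
The substitution \eqref{subst} is a bijection between the pairs
$(r,r')\in(\F_q^\times)^2$ with $u\neq0$ and the triples $(\xi,\eta,u)$ in the last
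sum with $u\neq0$. On both sides $u=0$ means that $\xi=-1$ or $\eta=-1$, and this
gives $2q+O(1)$ terms. So the last sum is $\Kl(a)^2+O(1)$.

A smooth fiber $E_t$ has $n(\varphi(t)/a)+4$ rational points. We have
$n(0)=2q-3$, and $n(1)=q+O(1)$ if $p=3$. Removing the singular fibers, among them
those at $t=0,1$, we get
\begin{align*}
\sum_{E_t\text{ smooth}}\big(|E_t(\F_q)|-q-1\big)
&=(q-1)^2+\Kl(a)^2-q(q-3)-2q+O(1)\\
&=\pi_a^2+q+\bar\pi_a^2+O(1),
\end{align*}
where we used \eqref{kloost}. Up to $O(1)$, the left hand side is the sum of the
reciprocal roots $\beta_1,\beta_2,\beta_3$ of $L(E/K_a,T)$. We apply this over all
finite extensions of $\F_q$, and find that
$$d_n=\beta_1^n+\beta_2^n+\beta_3^n-\pi_a^{2n}-q^n-\bar\pi_a^{2n}$$
is bounded. So the rational function $\sum_n d_nT^n$ has no pole with $|T|<1$. All
six numbers have absolute value $q$, hence the two triples agree.
\end{proof}

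To pass from the $L$-function to the Brauer group we need the integral structure.

\begin{lemma}\label{lattice}
Let $H$ be a $\Z_\ell$-lattice with a perfect symmetric pairing. Let $F$ be an
isometry of $H$ which is trivial on a non-degenerate sublattice $S$. Put
$W=S^\perp$, and let $W^\vee\subset W_{\Q_\ell}$ be the dual lattice. Then
$$\big(H/(F-1)H\big)_\tor\cong\big(W/(F-1)W^\vee\big)_\tor.$$
\end{lemma}

\begin{proof}
Since $W$ is saturated and the pairing is perfect, the orthogonal projection maps
$H$ onto $W^\vee$. The map $F-1$ factors through this projection, so
$(F-1)H=(F-1)W^\vee$. This group is contained in $H\cap W_{\Q_\ell}=W$, and $H/W$
is torsion free.
\end{proof}

\begin{proposition}\label{K3}
For every $\ell\neq p$ we have $\Br(Y_a)\{\ell\}\cong(\Z_\ell/f(a))^2$.
\end{proposition}

\begin{proof}
Let $H=H^2(\bar Y_a,\Z_\ell(1))$, with Frobenius $F$. The cup product on $H$ is
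perfect, and it is even because K3 surfaces lift to characteristic zero
\cite{deligne}. Since $\Br(Y_a)$ is finite and $H^3(\bar Y_a,\Z_\ell)=0$, the
Kummer and Hochschild-Serre sequences give
\begin{equation}\label{coinv}
\Br(Y_a)\{\ell\}\cong H^3(Y_a,\Z_\ell(1))_\tor\cong\big(H/(F-1)H\big)_\tor.
\end{equation}
Let $S\subset H$ be the saturation of the trivial lattice, and let $W_a=S^\perp$,
a lattice of rank $3$. We will identify $W_a$ with the lattice
$\End^0(T_\ell C_a)$ of endomorphisms of trace zero.

\emph{The quadratic form.} The determinants of $W_a$ and $S$ agree up to a unit.
For odd $\ell$ they are units. If $\ell=2$, then $p=3$, and the section of order
$4$ shows that $\det S$ divides $96/4^2=6$. An even lattice of odd rank has even
determinant. Thus $\det W_a\in2\Z_\ell^\times$ in all cases. This means that the
quadratic form $(x\cdot x)/2$ on $W_a$ defines a smooth conic modulo $\ell$. By
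Hensel's lemma the form has a primitive zero and splits off a hyperbolic plane.
Hence, up to a unit factor, it is isomorphic to the determinant on
$\End^0(\Z_\ell^2)$.

\emph{The family.} Let $a$ vary over $\G_m/\F_p$. The minimal Weierstrass models
of the $Y_a$ form a projective family. \'Etale locally, this family is the product
of $\G_m$ and a surface with rational double points. Indeed, $\varphi'(t)$ is $1$
if $p=2$ and $1-t$ if $p=3$. So at finite $t$, except at $t=1$ for $p=3$, the pair
$(s,a)$ is a system of \'etale coordinates on the base, and the family is pulled
back from the $s$-line. Near $t=1$ for $p=3$ the same holds with
$\sqrt s=(t-1)\sqrt{t/a}$ in place of $s$. Over $t=\infty$ the singularity is
$xy=v^4$, and $v$ is a unit times $t^{-p}$.

Blowing up the singular locus repeatedly, we therefore obtain a smooth projective
family with fibers $Y_a$, in which the components over $t=0,1,\infty$ also move in
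families. So the $W_a$ are the stalks of a lisse sheaf on $\G_m$ with a quadratic
form. Let $W$ be the corresponding representation of $\pi_1(\G_m/\F_p)$.

\emph{The identification.} By Proposition \ref{Lfunction}, every Frobenius element
has the same eigenvalues on $W_{\Q_\ell}$ and on $\End^0(V_\ell C)$. The second
representation is absolutely irreducible by Lemma \ref{igusa}. By the Chebotarev
theorem there is thus an equivariant isomorphism
$\iota:W_{\Q_\ell}\to\End^0(V_\ell C)$. It is a similitude, because an invariant
quadratic form is unique up to a scalar.

Every similitude of $\End^0(\Q_\ell^2)$ is a scalar times conjugation by an element
of $\GL_2(\Q_\ell)$. By the first step we can therefore rescale $\iota$ so that
$\iota(W)=\End^0(P)$ for a lattice $P\subset V_\ell C$. Since $\End^0(P)$ generates
the ring $\End(P)$, the monodromy group fixes the homothety class of $P$. By Lemma
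\ref{igusa} this group contains $\SL(T_\ell C)$, which fixes no class other than
that of $T_\ell C$. Hence $\iota(W)=\End^0(T_\ell C)$. Comparing determinants, we
see that $\iota$ multiplies the form by a unit, so it also identifies the dual
lattices.

\emph{The cokernel.} We apply Lemma \ref{lattice} twice. The first time we use $H$
and $S$. The second time we use $\End(T_\ell C_a)$, with the perfect pairing
attached to the determinant, the sublattice of scalars, and conjugation by
$\pi_a$. Together with \eqref{coinv} this shows that $\Br(Y_a)\{\ell\}$ is the
torsion subgroup of the cokernel of $x\mapsto\pi_ax-x\pi_a$ on $\End(T_\ell C_a)$.
Write $\pi_a=c+f(a)\theta$, with $c\in\Z$ and $\theta$ not a scalar modulo $\ell$.
The map $x\mapsto\theta x-x\theta$ has rank $2$ over $\Q_\ell$ and over $\F_\ell$,
so its image is a direct summand of rank $2$. The proposition follows.
\end{proof}

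\section{The structure of the Brauer group}

Fix $w=(w_1,\dots,w_k)\in U(\F_q)$, and put $d=p^k$. Let $u^{p-1}=s$, and let
$\Omega$ be the extension of $\F_q(u)$ defined by
\begin{equation}\label{cover}
z_i^p-z_i=b(w_i)u,\qquad i=1,\dots,k.
\end{equation}
The function $b$ is additive, so $z_\lambda=\sum_i\lambda_iz_i$ satisfies
$z_\lambda^p-z_\lambda=b(\lambda\cdot w)u$. For $\lambda\neq0$ the right hand side
has a simple pole. By Artin-Schreier theory, \eqref{cover} is therefore a
geometrically connected covering with group $G=\F_p^k$. The extension $\Omega/K_0$
is Galois with group $G\rtimes\F_p^\times$, where $\F_p^\times$ acts by scaling $u$
and the $z_i$. Let $K$ be the fixed field of $\F_p^\times$. The fixed field of
$\lambda^\perp\rtimes\F_p^\times$ is generated by $z_\lambda^{p-1}$. It is
$K_{a(\lambda\cdot w)}$, because $\varphi(z_\lambda^{p-1})=a(\lambda\cdot w)s$.

The equations \eqref{cover} define a smooth connected subgroup of dimension one in
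$\G_a^{k+1}$. As $\F_q$ is perfect, it is isomorphic to $\G_a$. Thus
$\Omega=\F_q(z)$, and $u=\wp(z)$ for a separable additive polynomial $\wp$ of
degree $d$. It follows that
$$K=\F_q(t),\quad t=z^{p-1},\qquad s=R(t),\quad\text{where}\quad
R(z^{p-1})=\wp(z)^{p-1}.$$
This is the polynomial $R$ of the introduction. So $A_w$ is $E/K$ if $p=2$, and
$E'/K$ if $p=3$.

All solutions of \eqref{cover} with $u=0$ are rational. Hence for $p=2$ the
polynomial $R$ has $d$ simple rational zeros. For $p=3$ it has a simple zero at
$t=0$, and $g$ rational double zeros, at which $s=u^2$ is a square in the
completion. For $p=3$ the solutions with $u=1$ are rational as well, namely
$z_i\in w_i+\F_3$. Hence $R-1$ has $d$ simple rational zeros. Moreover, in
characteristic $3$ we have the identity
\begin{equation}\label{twotors}
x^3+x^2-(c^3-c)^2=\prod_{i\in\F_3}\big(x+1-(c+i)^2\big).
\end{equation}
So the $2$-torsion of $C_{a(c)}$ is rational for $c\in\F_q\setminus\F_3$, and
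$f(a(c))$ is even. This shows that $m$ in \eqref{abm} takes integer values.

\begin{proposition}\label{ShaE}
Write $a_\lambda=a(\lambda\cdot w)$. The curve $E/K$ has rank $g$, and
$$L(E/K,T)=\prod_{\lambda\in\Lambda}L(E/K_{a_\lambda},T),\qquad
\Sha(E/K)\cong\bigoplus_{\lambda\in\Lambda}\big(\Z/f(a_\lambda)\big)^2.$$
\end{proposition}

\begin{proof}
The model of $E/K_0$ is a rational surface, with function field $\F_q(\xi,\eta)$.
By \eqref{table} its trivial lattice has rank $10=b_2$ and trivial Frobenius
action. Hence $L(E/K_0,T)=1$, and $\Sha(E/K_0)=0$ by \eqref{AT}.

For a subgroup $G'$ of $G$, let $e_{G'}\in\Z[\frac1p][G]$ be the average of its
elements. Every non-trivial character of $G$ has kernel $\lambda^\perp$ for exactly
one $\lambda\in\Lambda$. So $1=e_G+\sum_\lambda(e_{\lambda^\perp}-e_G)$ is a sum of
orthogonal idempotents, which are fixed by $\F_p^\times$. This gives an isomorphism
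of permutation modules for $G\rtimes\F_p^\times$,
$$\Z[\tfrac1p][G]\oplus\Z[\tfrac1p]^{g-1}\cong
\bigoplus_{\lambda\in\Lambda}\Z[\tfrac1p][G/\lambda^\perp].$$
We clear denominators and tensor with $E$ as in \cite{mrs}. The result is an
isogeny of $p$-power degree
$$\Res_{K/K_0}E\times E^{g-1}\longrightarrow
\prod_{\lambda\in\Lambda}\Res_{K_{a_\lambda}/K_0}E.$$
Weil restriction preserves $L$-functions and Tate-Shafarevich groups. The isogeny
preserves $L$-functions and the groups $\Sha\{\ell\}$ for $\ell\neq p$. This proves
the first formula and, by Proposition \ref{K3}, the second one away from $p$. In
particular $\Sha(E/K)$ is finite. The rank is $g$ by Proposition \ref{Lfunction},
because $\pi_a^2/q$ is not a root of unity for an ordinary curve.

It remains to see that there is no $p$-torsion. Let $X$ be the minimal regular
model of $E/K$. By \eqref{table}, Frobenius acts trivially on its trivial lattice.
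The discriminant has degree $8d+4d$ if $p=2$, and $7+2g+d+4d$ if $p=3$. In both
cases this is $12(g+1)$, so $p_g(X)=g$. Since
$q(1-\pi_a^2/q)(1-\bar\pi_a^2/q)=4q-t_a^2$, formula \eqref{AT} becomes
\begin{equation}\label{product}
|\Br(X)|\cdot|\det\NS(X)|=\prod_{\lambda\in\Lambda}(4q-t_{a_\lambda}^2).
\end{equation}
The right hand side is prime to $p$.
\end{proof}

For $p=3$ the $2$-rank of $\Sha(E/K)$ is always $2g$. This is why we pass to $E'$.

\begin{theorem}\label{structure}
The curve $A_w$ has rank $g$, the surface $X_w$ has geometric genus $g$, and
$$\Br(X_w)\cong\bigoplus_{\lambda\in\Lambda}\big(\Z/m(\lambda\cdot w)\big)^2,
\qquad
|\det\NS(X_w)|=\prod_{\lambda\in\Lambda}(p-1)^2\,
|\disc\End(C_{a(\lambda\cdot w)})|.$$
Frobenius acts trivially on $\NS(\bar X_w)$, and $\Br(X_w)\to\Br(\bar X_w)$ is
injective.
\end{theorem}

\begin{proof}
For $p=2$, the rank, the genus and the Brauer group were found in Proposition
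\ref{ShaE} and its proof. Let $p=3$. We show that $\Sha(E'/K)\cong2\Sha(E/K)$ by
comparing \eqref{BSD} for the two curves.

The curves are isogenous, so they have the same $L$-function and the same rank
$g$, and $\Sha(E'/K)$ is finite. The discriminant of $E'/K$ has degree
$8+4g+2d+2d=12(g+1)$, so the geometric genera agree. The torsion of order prime to
$3$ injects into the group of components of the additive fiber at $t=0$. It
therefore has order exactly $4$ for both curves, and the $2$-isogeny identifies the
$3$-primary torsion. By \eqref{table} and $d=2g+1$,
$$\frac{\prod_vc_v(E')}{\prod_vc_v(E)}
=\frac{4\cdot4^g\cdot2^d\cdot2d}{4\cdot2^g\cdot4d}=2^{3g}.$$
The isogeny $E'\to E$ doubles heights, and it maps $E'(K)$ onto a subgroup of
finite index in $E(K)$. Hence $\Reg(E/K)\leq2^g\Reg(E'/K)$. Now \eqref{BSD} gives
$$|\Sha(E'/K)|\leq2^{-2g}\,|\Sha(E/K)|=|2\Sha(E/K)|,$$
where the equality holds because all $f(a_\lambda)$ are even. On the other hand,
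multiplication by $2$ on $\Sha(E/K)$ factors through $\Sha(E'/K)$. So the map
$\Sha(E'/K)\to\Sha(E/K)$ is injective with image $2\Sha(E/K)$, as claimed.

In both characteristics Frobenius acts trivially on the trivial lattice of $X_w$.
So \eqref{product} holds for $X_w$, and \eqref{index} gives the formula for the
determinant. The only eigenvalue of Frobenius on $H^2(\bar X_w,\Q_\ell(1))$ which
is a root of unity is $1$. The action on the torsion free group
$\operatorname{Pic}(\bar X_w)=\NS(\bar X_w)$ has finite order, so it is trivial.
Hence the kernel $H^1(\F_q,\NS(\bar X_w))$ of $\Br(X_w)\to\Br(\bar X_w)$ vanishes.
\end{proof}

\section{Estimating the indices}

In this section $q$ is an even power of $p$.

\subsection{Small primes}
Let $N$ be prime to $p$. If $p=2$ we put $G_N=\SL_2(\Z/N)$. If $p=3$ we assume that
$N$ is even, and we let $G_N$ be the kernel of $\SL_2(\Z/N)\to\SL_2(\Z/2)$.

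\begin{proposition}\label{indep}
The geometric monodromy group of
$\bigoplus_{\lambda\in\Lambda}C_{a(\lambda\cdot w)}[N]$ on $U$ is the product
$G_N^\Lambda$.
\end{proposition}

\begin{proof}
First consider one variable $c$, and the family $C_{a(c)}[N]$ on the open set
$V\subset\A^1$ where $a(c)\neq0$. We claim that its geometric monodromy group is
$G_N$, and that $G_N$ is generated by the conjugates of the inertia groups at the
points of $\A^1\setminus V$. For $p=2$ this is Lemma \ref{igusa}. For $p=3$, a
translation in \eqref{twotors} gives the equation
$$C_{a(c)}:\ y^2=x(x-1+c)(x-1-c).$$
Thus $\bar\F_3(c)$ is the $2$-division field of $C$ over $\bar\F_3(a)$, and the
group is $G_N$ by Lemma \ref{igusa}. The quadratic twist by $c$ has good reduction
at $c=\infty$, so the ramification at infinity is tame. A connected \'etale covering
of $\A^1_{\bar\F_3}$ which is tame at infinity is trivial, and the claim follows.

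Now let $\Pi\subseteq G_N^\Lambda$ be the geometric monodromy group on $U$, and fix
$\lambda$. The map $U\to V$, $w\mapsto\lambda\cdot w$, has geometrically
irreducible generic fiber. Hence $\Pi$ maps onto the factor with index $\lambda$,
and the intersection $\Pi_\lambda$ of $\Pi$ with this factor is normal in $G_N$.

Let $c_0\in\A^1\setminus V$, and consider the hyperplane $\lambda\cdot w=c_0$. For
$\mu\in\Lambda\setminus\{\lambda\}$ the form $\mu\cdot w$ is not constant on it, so
$C_{a(\mu\cdot w)}$ has good reduction at its generic point. An inertia group of the
hyperplane is therefore trivial in all factors $\mu\neq\lambda$. In the factor
$\lambda$ it is an inertia group at $c_0$, because $w\mapsto\lambda\cdot w$ is a
linear projection. So $\Pi_\lambda$ contains all these inertia groups and their
conjugates, and $\Pi_\lambda=G_N$ by the claim.
\end{proof}

\subsection{Large primes}

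\begin{proposition}\label{tail}
For $B\geq7$, the number of $a\in\F_q^\times$ such that $f(a)$ has a prime factor
larger than $B$ is $O(q/B^2+q^{3/4})$, with an absolute implied constant.
\end{proposition}

\begin{proof}
Let $\ell>B$ divide $f(a)$. Then $\pi_a$ acts on $C_a[\ell]$ as a scalar with
square $q$, so $\pi_a-\epsilon\sqrt q\in\ell\End(C_a)$ for a sign $\epsilon$. The
degree of this endomorphism is $\sqrt q\,(2\sqrt q-\epsilon t_a)$, and it is not
zero because $C_a$ is ordinary. Hence $\ell^2$ divides the positive integer
$2\sqrt q-\epsilon t_a\leq4\sqrt q$, and
$$\ell\leq2q^{1/4}.$$

Now fix $\ell$. Since $q$ is a square, the image of the arithmetic monodromy group
of $C[\ell]$ in $\PGL_2(\F_\ell)$ is $\PSL_2(\F_\ell)$, the same as the geometric
one. It defines a geometrically connected Galois covering of the $a$-line over
$\F_q$, of degree $D=\ell(\ell^2-1)/2$. By Igusa's theorem its genus is
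$1+D(\ell-6)/12\ell\leq D/12$. If $\ell$ divides $f(a)$, then $a$ splits completely
in this covering. By the Weil bound, the number of such $a$ is at most
$$\frac{q+1+D\sqrt q/6}{D}=\frac{2(q+1)}{\ell(\ell^2-1)}+\frac{\sqrt q}{6}.$$
The proposition follows by summing over $B<\ell\leq2q^{1/4}$.
\end{proof}

\subsection{The distribution}
Assume that $(p-1)\ell^e$ divides $N$, and let $\gamma(\ell^e)$ be the proportion
of the elements of $G_N$ which are scalar modulo $(p-1)\ell^e$. It does not depend
on $N$. We have $\gamma(1)=1$, and counting square roots of unity gives
$$\gamma(\ell^e)=\frac{2}{\ell^{3e}(1-\ell^{-2})}\quad(\ell\text{ odd},\ e\geq1),
\qquad\gamma(2)=\frac14,\qquad\gamma(2^e)=\frac4{8^e}\quad(e\geq2).$$
For a positive integer $m$ prime to $p$ we put
$$\delta(m)=\prod_{\ell\neq p}
\big(\gamma(\ell^{v_\ell(m)})-\gamma(\ell^{v_\ell(m)+1})\big).$$
Every factor is positive and $\sum_\ell\gamma(\ell)$ converges, so $\delta(m)>0$.

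\begin{theorem}\label{density}
Let $m_\lambda$, $\lambda\in\Lambda$, be positive integers prime to $p$. As $q$
tends to infinity through even powers of $p$,
$$\frac{|\{w\in U(\F_q)\mid m(\lambda\cdot w)=m_\lambda
\text{ for all }\lambda\in\Lambda\}|}{|U(\F_q)|}
\longrightarrow\prod_{\lambda\in\Lambda}\delta(m_\lambda).$$
\end{theorem}

\begin{proof}
Choose $B\geq7$ larger than all $m_\lambda$, and $e$ larger than all
$v_\ell(m_\lambda)$. Let $N$ be $p-1$ times the product of the $\ell^e$ with
$\ell\leq B$, $\ell\neq p$. Consider the representation of $\pi_1(U/\F_{p^2})$ on
$\bigoplus_\lambda C_{a(\lambda\cdot w)}[N]$. We twist it by the character of the
Galois group of $\F_{p^2}$ which sends the arithmetic Frobenius to
$p^{-1}\in(\Z/N)^\times$. The Frobenius of a point $w\in U(\F_q)$ then acts by the
tuple $(\pi_{a(\lambda\cdot w)}/\sqrt q)_\lambda$.

The twisted representation has determinant one on each summand, and for $p=3$ it is
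trivial modulo $2$. So it has values in $G_N^\Lambda$, which is the geometric
monodromy group by Proposition \ref{indep}. By the Chebotarev theorem for varieties
over finite fields \cite[\S9.7]{ks}, the Frobenius classes of the points of
$U(\F_q)$ become equidistributed in $G_N^\Lambda$ as $q\to\infty$.

For $n\leq e$ and $\ell\leq B$, the integer $m(\lambda\cdot w)$ is divisible by
$\ell^n$ if and only if the component $\lambda$ of Frobenius is scalar modulo
$(p-1)\ell^n$. The group $G_N$ is the product of its components at the primes
dividing $N$. Hence the proportion of $w$ with
\begin{equation}\label{local}
v_\ell(m(\lambda\cdot w))=v_\ell(m_\lambda)\qquad
\text{for all }\lambda\in\Lambda\text{ and }\ell\leq B
\end{equation}
tends to $\prod_\lambda\delta_B(m_\lambda)$, where $\delta_B$ is the partial
product of $\delta$ over $\ell\leq B$.

If $w$ satisfies \eqref{local} and $m(\lambda\cdot w)\neq m_\lambda$, then
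$f(a(\lambda\cdot w))$ has a prime factor larger than $B$. The fibers of
$w\mapsto a(\lambda\cdot w)$ have at most $6q^{k-1}$ points. By Proposition
\ref{tail}, the proportion of such $w$ is $O(g(B^{-2}+q^{-1/4}))$. Now let first
$q$ and then $B$ tend to infinity.
\end{proof}

\section{The main theorem}

\begin{theorem}\label{main}
Let $p\in\{2,3\}$, and let $M$ be a finite abelian group of order prime to $p$.
For every sufficiently large even power $q$ of $p$ there is a non-isotrivial
elliptic curve $A$ over $\F_q(t)$ with $\Sha(A)\cong M\times M$. Its minimal
regular model $X$ has $\Br(X)\cong M\times M$, and $\Br(X)\to\Br(\bar X)$ is
injective.
\end{theorem}

\begin{proof}
Choose $k$ such that $M$ can be generated by $g$ elements. Write
$M\cong\bigoplus_{\lambda\in\Lambda}\Z/m_\lambda$, where some $m_\lambda$ may be
$1$. The limit in Theorem \ref{density} is positive. So for every large even power
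$q$ there is a $w\in U(\F_q)$ with $m(\lambda\cdot w)=m_\lambda$ for all $\lambda$.
The curve $A_w$ has multiplicative reduction at infinity, so it is not isotrivial.
It has the other properties by Theorem \ref{structure}.
\end{proof}

\begin{corollary}\label{maincor}
A finite abelian group of order not divisible by $6$ is the Tate-Shafarevich group
of an elliptic curve over a global field if and only if it carries a perfect
alternating pairing.
\end{corollary}

\begin{proof}
The condition is necessary by the theorem of Cassels and Tate. Conversely, a group
with such a pairing has the form $M\times M$, and the order of $M$ is prime to $2$
or to $3$.
\end{proof}

\begin{example}
Let $q=2^k$, and let $w$ be a basis of $\F_q$ over $\F_2$. Then $\lambda\cdot w$
runs through $\F_q^\times$, and we can take $R=t^q+t$. By Theorem \ref{structure},
the curve
$$y^2+(t^q+t)xy+(t^q+t)^2y=x^3+(t^q+t)x^2$$
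over $\F_q(t)$ has rank $q-1$ and Tate-Shafarevich group
$\bigoplus_{a\in\F_q^\times}(\Z/f(a))^2$. The $C_a$ run through all ordinary
$j$-invariants in $\F_q$, so Deuring's theory gives the number of $a$ with a given
index in terms of class numbers. For $q=64$ the values of $4q-t_a^2$ are
$$255,\quad247,\quad231,\quad207=3^2\cdot23,\quad175=5^2\cdot7,\quad
135=3^2\cdot15,\quad87,\quad31.$$
Since $h(-23)=3$, $h(-7)=1$ and $h(-15)=2$, we obtain a surface of geometric genus
$63$ with Brauer group $(\Z/3)^{10}\times(\Z/5)^2$.
\end{example}

\begin{remark}
Geisser \cite[\S5]{geisser} proved that the Frobenius invariants of the divisible
part of $\Br(\bar X)$ have order at most $(4q-1)^g$, if $\Br(X)$ is finite and the
transcendental part of $P_2(X,T)$ has degree $2g$. He gave a surface attaining this
bound for $g=1$. By \cite[\S4]{geisser} and Proposition \ref{ShaE}, the order for
$X_w$ is $\prod_\lambda(4q-t_{a(\lambda\cdot w)}^2)$. By Proposition \ref{indep},
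the geometric monodromy group of $\bigoplus_\lambda V_\ell C_{a(\lambda\cdot w)}$
is Zariski dense in $\SL_2^g$. So for $\varepsilon>0$ and every large square $q$,
Deligne's equidistribution theorem \cite[\S9.2]{ks} gives a $w$ with
$t_{a(\lambda\cdot w)}^2\leq\varepsilon q$ for all $\lambda$. Thus the bound is
asymptotically sharp as $q\to\infty$ for each of the values $g=(p^k-1)/(p-1)$.
\end{remark}

\begin{remark}
The surfaces $X_w$ have no $p$-torsion in their Brauer group. To treat all $M$ in
the same way, one would therefore need arbitrarily large characteristic. For
$p\geq5$ the Kloosterman sums are in general irrational, and $C_a$ has to be
replaced by an abelian variety of dimension $(p-1)/2$ with real multiplication. The
primes to be excluded can then have norm up to a constant times $q^{(p-1)/8}$. For
large $p$ the Weil bound no longer suffices to remove them.
\end{remark}

\end{document}
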